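# Nearly sharp ex ante prophet and selection inequalities under pairwise independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler who observes independent nonnegative random variables can collect half of the ex ante relaxation of their expected maximum. We show that under pairwise independence the optimal constant is 0.443 to three decimal places: it lies between 0.4425 and 0.4434. The same bounds hold for the optimal selectability of a single-item online contention resolution scheme, where the previous guarantee was $\sqrt2-1\approx0.414$. Our stopping rules use only marginal distributions, while our impossibility results apply to rules that know the joint law. Against the expected maximum itself, we lower the published upper bound from about 0.473 to 0.4664. The proofs are elementary and their numerical parts can be checked by hand. We do not obtain the optimal constants exactly.

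## 1 Introduction

Let $X_1,\dots,X_n$ be nonnegative integrable random variables, revealed one at a time. A *stopping rule* $\tau$ either accepts the current observation or discards it forever. It may use auxiliary randomness independent of the data, and we set $X_\tau=0$ if it accepts nothing. For independent observations, the prophet inequality of Krengel and Sucheston (1978) provides a rule with $\mathbb E[X_\tau]\ge\frac12\mathbb E[\max_iX_i]$. The threshold argument of Samuel-Cahn (1984) gives the same factor against the *ex ante* benchmark
$$
\mathsf{EA}:=\inf_{\theta\ge0}\Big\{\theta+\sum_{i=1}^n\mathbb E(X_i-\theta)_+\Big\}\ \ge\ \mathbb E\big[\max_iX_i\big].\tag{1}
$$
Since $X_i\le\theta+(X_i-\theta)_+$, any events $A_1,\dots,A_n$ with $\sum_iP(A_i)\le1$ satisfy
$$
\sum_i\mathbb E[X_i1_{A_i}]\le\mathsf{EA}.\tag{2}
$$

Caragiannis et al. (2021) asked how much of the prophet inequality survives when the observations are only *pairwise* independent. The three results below answer this question for the benchmark (1), up to an error smaller than $10^{-3}$.

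### 1.1 The pairwise ex ante inequality (PEI)

**Theorem 1.1 (Pairwise Ex Ante Inequality).** *Let $X_1,\dots,X_n$ be pairwise independent, nonnegative and integrable. There is a stopping rule, depending only on $n$ and the average of the marginal distributions, such that*
$$
\mathbb E[X_\tau]\ \ge\ 0.4425\cdot\mathsf{EA}.
$$
*This remains true if the order of arrival is chosen by an adversary who sees all the observations, but not the rule's auxiliary randomness.*

For comparison, the rules of Caragiannis et al. (2021) and Gupta et al. (2025) have ratio $\sqrt2-1$. Abdallah and Wajc (2026) recently obtained $0.439\cdot\mathbb E[\max_iX_i]$ using a random threshold.

### 1.2 The pairwise selection inequality (PSI)

The second result concerns events $A_1,\dots,A_n$ whose indicators are revealed in this order. A *selection rule* may pick at most one event, and only at the moment that event is seen to occur.

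**Theorem 1.2 (Pairwise Selection Inequality).** *Let $A_1,\dots,A_n$ be pairwise independent events with $x_i:=P(A_i)>0$ and $\sum_ix_i\le1$. There is a selection rule, depending only on $(x_1,\dots,x_n)$, such that*
$$
P(A_j\text{ is selected}\mid A_j)\ \ge\ 0.4425\qquad\text{for every }j.
$$

In the language of Feldman et al. (2016), this is a 0.4425-selectable online contention resolution scheme for a single item and a known arrival order. Under mutual independence the optimal constant is $1/2$ (Alaei, 2014), and Lee and Singla (2018) relate such schemes to ex ante prophet inequalities by duality. Under pairwise independence, the best earlier guarantee that we know is $\sqrt2-1$ (Caragiannis et al., 2021; Gupta et al., 2025).

### 1.3 Nearly matching upper bounds

Abdallah and Wajc (2026) showed that pairwise independence is strictly harder than independence: no rule can guarantee more than $525/1109\approx0.473$ of the expected maximum. By (1), the same ceiling applies to the PEI. The true ceiling is much closer to our guarantee.

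**Theorem 1.3 (Upper bounds).** *Fix $\eta>0$. The following statements hold even for rules that know the joint law and the arrival order.*

*(a) There are pairwise independent nonnegative variables with $\mathsf{EA}>0$ for which every stopping rule satisfies*
$$\mathbb E[X_\tau]\le\Big(\frac{1073}{2420}+\eta\Big)\mathsf{EA}.$$

*(b) There are pairwise independent events with $\sum_iP(A_i)=1$ for which every selection rule has some $j$ with*
$$P(A_j\text{ is selected}\mid A_j)\le\frac{1073}{2420}+\eta.$$

*(c) There are pairwise independent nonnegative variables with $\mathbb E[\max_iX_i]>0$ for which every stopping rule satisfies*
$$\mathbb E[X_\tau]\le\Big(\frac{4232}{9075}+\eta\Big)\mathbb E\big[\max_iX_i\big].$$

Here $1073/2420=0.44338\ldots$ and $4232/9075=0.46633\ldots$. Combining the three theorems gives our main conclusion.

**Corollary 1.4.** *The optimal constants in the PEI and the PSI both lie in $[0.4425,\,0.4434]$, whether or not the rule knows the joint law.*

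### 1.4 Contributions and paper outline

Section 2 constructs a rule in which each relevant observation lowers the chance of stopping at each later one by an explicit amount. Because these corrections involve two observations at a time, pairwise independence suffices to average them. Section 3 deduces the PSI and the PEI. Section 4 turns any solution of a small linear system into a hard pairwise independent instance, and proves Theorem 1.3. Section 5 discusses the constants and what remains open, and Section 6 concludes. Appendix A verifies the one numerical inequality used by our rules.

## 2 A uniformly randomized stopping rule

Throughout, $U$ denotes a uniform random variable on $(0,1)$, independent of everything else.

### 2.1 Weights with pairwise corrections

For $y\in[4/5,2]$, define
$$
K(y):=\max\Big\{y-1,\ \frac y2-\frac13,\ \frac y3-\frac16\Big\}.
$$
This function is positive, increasing and convex.

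**Lemma 2.1 (Total weight).** *Let $a_1,\dots,a_k\in[2/5,1]$, and set*
$$
w_j:=\Big(a_j-\sum_{i<j}K(a_i+a_j)\Big)_+.\tag{3}
$$
*Then $w_1+\dots+w_k\le1$.*

To prove this, consider for each integer $r\ge2$ the affine function
$$
L_r(y):=\frac{y}{r-1}-\frac{2}{r(r-1)}.
$$
By definition $K=\max\{L_2,L_3,L_4\}$. For $r\ge4$ and $y\ge4/5$,
$$
L_r(y)-L_{r+1}(y)=\frac{(r+1)y-4}{r(r^2-1)}\ge0.
$$
Hence $K\ge L_r$ on $[4/5,2]$ for every $r\ge2$.

Let $S:=\{j:w_j>0\}$ and $r:=|S|$. If $r\le1$, the claim follows from $w_j\le a_j\le1$. Otherwise, drop the corrections that come from indices outside $S$. Each member of $S$ belongs to $r-1$ pairs within $S$, so
$$
\sum_jw_j\le\sum_{j\in S}a_j-\sum_{\substack{i<j\\ i,j\in S}}L_r(a_i+a_j)=\sum_{j\in S}a_j-\Big(\sum_{j\in S}a_j-1\Big)=1.
$$
This proves the lemma. Optimizing a second-order bound over an integer parameter is in the spirit of Dawson and Sankoff (1967).

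### 2.2 From weights to a rule

The inputs $a_j$ will be values of the following function.

**Lemma 2.2 (Profile).** *There is a continuous increasing function $\alpha:[0,1]\to[2/5,1]$ such that*
$$
\sigma(t):=\alpha(t)-\int_0^tK\big(\alpha(u)+\alpha(t)\big)\,du\ \ge\ 0.4425\qquad\text{for all }t\in[0,1].\tag{4}
$$

Appendix A gives an explicit piecewise linear $\alpha$ and proves (4).

Now suppose that, on arrival, each observation is either declared inactive, or declared *active* and given a label $T_j\in[0,1]$. Give inactive observations weight zero. Give the active ones the weights (3), computed in order of arrival with $a_j=\alpha(T_j)$. The weight of an observation is then known when it arrives. Our rule is to
$$
\text{stop as soon as the sum of the weights seen so far is at least }U.\tag{5}
$$
By Lemma 2.1, the partial sums of the weights stay in $[0,1]$. Conditionally on the observations, the labels and the order, the rule therefore stops at observation $j$ with probability exactly $w_j$.

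## 3 Proofs of the pairwise inequalities

The two inequalities use the same rule with different labels.

### 3.1 Labelling by position: the PSI

Put $s_i:=x_1+\dots+x_i$ and $s_0:=0$. Draw $T_i$ uniformly from $(s_{i-1},s_i]$, independently of each other and of the events. Call $i$ active when $A_i$ occurs, and apply (5).

Pairwise independence gives $P(A_i\mid A_j)=x_i$ for $i\ne j$. Removing the positive part in (3), we obtain for $t\in(s_{j-1},s_j]$ that
$$
\begin{aligned}
\mathbb E[w_j\mid A_j,\,T_j=t]&\ge\alpha(t)-\sum_{i<j}\frac{P(A_i\mid A_j)}{x_i}\int_{s_{i-1}}^{s_i}K\big(\alpha(u)+\alpha(t)\big)\,du\\
&=\alpha(t)-\int_0^{s_{j-1}}K\big(\alpha(u)+\alpha(t)\big)\,du\ \ge\ \sigma(t).
\end{aligned}
$$
The last step uses $K\ge0$ and $s_{j-1}\le t$. Averaging over $t$ and applying (4) proves Theorem 1.2.

**Remark 3.1.** The argument needs only $P(A_i\cap A_j)\le x_ix_j$. Thus the PSI also holds for pairwise negatively correlated events.

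### 3.2 Labelling by value: the PEI

The case $n=1$ is trivial, so let $n\ge2$. Let $F$ be the average of the distribution functions of the $X_i$, and let $F^{-1}$ be its quantile function. Using auxiliary independent uniform variables $V_i$, define
$$
R_i:=F(X_i-)+V_i\big(F(X_i)-F(X_i-)\big).
$$
We recall the standard property of this distributional transform (Rüschendorf, 2009). If $X$ has law $F$, then its transform $R$ is uniform and $X=F^{-1}(R)$ almost surely. Apply this to $X_I$, where $I$ is a uniformly random index. It follows that the laws of the $R_i$ average to the uniform law, and that $X_i=F^{-1}(R_i)$ almost surely for every $i$.

Set
$$
T_i:=1-n(1-R_i),\qquad v(t):=F^{-1}\Big(1-\frac{1-t}{n}\Big),
$$
and call $i$ active if $T_i\ge0$. The function $v$ is nonnegative and nondecreasing, and $X_i=v(T_i)$ for active $i$. Let $\mu_i$ be the law of $T_i$ restricted to $[0,1]$. Then $\sum_i\mu_i$ is Lebesgue measure on $[0,1]$. Taking $\theta=v(0)$ in (1) gives
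$$
\mathsf{EA}\le v(0)+\int_0^1\big(v(t)-v(0)\big)\,dt=\int_0^1v(t)\,dt<\infty.\tag{6}
$$

Apply (5) with these labels, and write
$$
h(u,t):=K\big(\alpha(u)+\alpha(t)\big)\,v\big(\max\{u,t\}\big)\ge0.
$$
In the sum $\sum_jX_jw_j$, the correction for an active pair multiplies the value of whichever member arrives later. That value is at most the larger of the two. Hence, for every arrival order,
$$
\sum_jX_jw_j\ \ge\sum_{j\text{ active}}v(T_j)\alpha(T_j)-\sum_{\substack{i<j\\ i,j\text{ active}}}h(T_i,T_j).
$$
The right-hand side does not depend on the order. The $T_i$ are pairwise independent, so
$$
\begin{aligned}
\mathbb E[X_\tau]&\ge\int_0^1v(t)\alpha(t)\,dt-\sum_{i<j}\iint h\,d\mu_i\,d\mu_j\\
&\ge\int_0^1v(t)\alpha(t)\,dt-\frac12\int_0^1\!\!\int_0^1h(u,t)\,du\,dt\ =\ \int_0^1v(t)\sigma(t)\,dt.
\end{aligned}
$$
The second inequality holds because $h$ is symmetric and the omitted terms with $i=j$ are nonnegative. Now (4) and (6) prove Theorem 1.1.

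## 4 Hard instances from a uniformly randomized truncation

Our instances start from a random sequence whose nonzero entries are nondecreasing, and erase every entry above $W/U$ for a constant $W$. An entry $y\ge W$ survives with probability
$$
P(y\le W/U)=W/y.\tag{7}
$$
This is the equality case of the uniformly-randomized Markov inequality (Ramdas and Manole, 2023, Theorem 1.2), applied to the constant $W/y$. It makes waiting for any particular entry worth exactly $W$. Sequences that grow until they drop to zero are also the classical hard instances under arbitrary dependence (Hill and Kertz, 1983). What we add is a way to make the truncated sequence pairwise independent.

### 4.1 A general construction

Fix values $0<v_1\le\dots\le v_B$ and numbers $x_1,\dots,x_B\in(0,1]$. A *pattern* is a vector $\mathbf n=(n_1,\dots,n_B)$ of nonnegative integers with $n_B\le1$. Suppose that finitely many patterns carry positive masses $q(\mathbf n)$ satisfying
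$$
\begin{aligned}
\sum_{\mathbf n}q(\mathbf n)\,n_b&=x_bv_b&&(b\le B),\\
\sum_{\mathbf n}q(\mathbf n)\,n_b(n_b-1)&=x_b^2v_b&&(b<B),\\
\sum_{\mathbf n}q(\mathbf n)\,n_an_b&=x_ax_bv_b&&(a<b\le B).
\end{aligned}\tag{8}
$$
Suppose also that the total mass $W:=\sum_{\mathbf n}q(\mathbf n)$ is at most $v_1$.

Let $m\ge2$ be an integer no smaller than any entry of these patterns. The sequence begins with the constant $W$, followed by blocks $1,\dots,B$ in this order. Block $B$ has one variable and every other block has $m$. Variables in block $b$ take values in $\{0,v_b\}$. They are generated as follows.

* **Main branch, with probability $1-1/m$.** Draw a pattern $\mathbf n$ with probability $q(\mathbf n)/W$. Independently in each block $b$, put the value $v_b$ on a uniformly random set of $n_b$ positions. Then replace every value exceeding $W/U$ by zero.
* **Correction branch, with probability $1/m$.** Independently in each block $b$, with probability $x_b$, put the value $v_b$ at one uniformly random position.

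All other positions hold zero.

**Proposition 4.1.** *This sequence is pairwise independent, and block $b$ contains $x_b$ nonzero entries in expectation. Every stopping rule satisfies*
$$
\mathbb E[X_\tau]\le W+\frac1m\sum_{b=1}^Bx_bv_b.\tag{9}
$$

We first verify pairwise independence. Let $N_b$ count the nonzero entries in block $b$. On the main branch, $N_b=n_b1\{U\le W/v_b\}$, and the events $\{U\le W/v_b\}$ decrease with $b$. So (7) and (8) give, conditionally on this branch,
$$
\mathbb E[N_b]=x_b,\qquad\mathbb E[N_aN_b]=x_ax_b\quad(a<b),\qquad\mathbb E[N_b(N_b-1)]=x_b^2\quad(b<B).
$$
On the correction branch the first two identities still hold, while $N_b(N_b-1)=0$.

Given the counts, the nonzero positions form independent uniformly random subsets of the blocks. Write $m_b$ for the size of block $b$. A variable in that block is nonzero with probability $x_b/m_b$. Two variables in distinct blocks $a,b$ are both nonzero with probability $x_ax_b/(m_am_b)$. Two variables in the same block $b<B$ are both nonzero with probability
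$$
\frac{(1-1/m)\,x_b^2}{m(m-1)}=\frac{x_b^2}{m^2}.
$$
Each variable has only one nonzero value, so the sequence is pairwise independent. This reduction to two moments of the counts is standard; see Abdallah and Wajc (2026, Lemma 2.5).

To prove (9), condition on the main branch, on the sequence before truncation, and on the rule's own randomness. Let $y$ be the value that the rule accepts when run on the untruncated sequence, with $y=0$ if it accepts nothing. On the truncated sequence the rule behaves identically until it meets the first erased entry. From that entry onward, all observations are zero. Its reward is therefore $y\,1\{y\le W/U\}$, whose expectation is at most $W$ by (7).

On the correction branch, the expected sum of all observations is $W+\sum_bx_bv_b$. Averaging over the two branches proves (9).

### 4.2 The ex ante and selection bounds

Take $B=4$, $\varepsilon\in(0,2/5)$, and
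$$
(x_1,x_2,x_3,x_4)=\Big(\frac25,\frac25,\frac15,\varepsilon\Big),\qquad(v_1,v_2,v_3,v_4)=\Big(3000,\ 3250,\ 3900,\ \frac{1560}{\varepsilon}\Big).
$$
Use the following eight patterns.

| pattern | mass | pattern | mass |
|---|---|---|---|
| $(1,0,0,1)$ | 624 | $(1,2,0,0)$ | 104 |
| $(0,1,0,1)$ | 624 | $(0,3,0,0)$ | 52 |
| $(0,0,1,1)$ | 312 | $(1,1,1,0)$ | 312 |
| $(4,0,0,0)$ | 40 | $(0,0,2,0)$ | 78 |

Their total mass is $W=2146\le v_1$. The left-hand sides in (8) are:

* first line: $1200,\ 1300,\ 780,\ 1560$ for $b=1,2,3,4$;
* second line: $480,\ 520,\ 156$ for $b=1,2,3$;
* third line: $520,\ 312,\ 312$ for $(a,b)=(1,2),(1,3),(2,3)$, and $624,\ 624,\ 312$ for $(a,b)=(1,4),(2,4),(3,4)$.

Each agrees with its right-hand side. By Proposition 4.1, every stopping rule has
$$
\mathbb E[X_\tau]\le2146+4840/m.\tag{10}
$$

For a variable $X_i$ in blocks 2, 3 or 4, let $A_i:=\{X_i>0\}$. In block 1, let $A_i$ be the event that $X_i>0$ and an independent coin with success probability $1-\varepsilon/x_1$ succeeds. These events are pairwise independent, and
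$$
\sum_iP(A_i)=1,\qquad\sum_i\mathbb E[X_i1_{A_i}]=4840-3000\varepsilon.
$$
By (2), $\mathsf{EA}\ge4840-3000\varepsilon$. Since $2146/4840=1073/2420$, Theorem 1.3(a) follows from (10) by taking $m$ large and $\varepsilon$ small.

Next, suppose that a selection rule picks each $A_i$ with conditional probability at least $c$. A gambler can toss the extra coins and run this rule. Since $X_i$ is constant on $A_i$, the gambler earns at least $c\,(4840-3000\varepsilon)$. Comparison with (10) proves Theorem 1.3(b).

### 4.3 The bound against the expected maximum

Now take $B=3$, $\varepsilon\in(0,2/3)$, and
$$
(x_1,x_2,x_3)=(1,1,\varepsilon),\qquad(v_1,v_2,v_3)=\Big(1656,\ 2112,\ \frac{1408}{\varepsilon}\Big),
$$
with masses
$$
q(24,0,0)=3,\qquad q(1,4,0)=176,\qquad q(1,1,1)=1408.
$$
Then $W=1587\le v_1$. The equations (8) with $b=1$ and $b=2$ reduce to
$$
72+176+1408=3\cdot24\cdot23=1656,\qquad4\cdot176+1408=12\cdot176=2112.
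$$
For $b=3$, both sides of each equation equal $1408$. Hence every stopping rule earns at most $1587+5176/m$.

On the main branch, the events $\{N_1\ge1\}\supseteq\{N_2\ge1\}\supseteq\{N_3\ge1\}$ have probabilities $23/24$, $3/4$ and $\varepsilon$. Conditionally on this branch, the expected maximum is therefore
$$
1587+\frac{23}{24}\cdot69+\frac34\cdot456+\varepsilon\Big(\frac{1408}{\varepsilon}-2112\Big)=3403.125-2112\varepsilon.
$$
The branch has probability $1-1/m$, and $1587/3403.125=4232/9075$. Taking $m$ large and $\varepsilon$ small proves Theorem 1.3(c).

## 5 Discussion

### 5.1 Why the constant is slightly below 4/9

Simpler versions of both arguments point to $4/9=0.444\ldots$. In Proposition 4.1, take $(x_1,x_2)=(1,\varepsilon)$ and $(v_1,v_2)=(6,3/\varepsilon)$, with $q(3,0)=1$ and $q(1,1)=3$. The gambler then earns at most about 4, against a benchmark of about 9.

In the other direction, if $K$ could be replaced by the single piece $L_3$, the profile
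$$
\alpha(t)=\frac13+\frac{4}{9(2-t)^2}
$$
would give $\sigma\equiv4/9$. The resulting weights are infeasible, however: they sum to more than one on four early arrivals, and also on two late arrivals. The patterns $(4,0,0,0)$ and $(0,0,2,0)$ in Section 4.2 exploit these two configurations.

### 5.2 On the role of the rule's randomness

Theorem 1.1 lets the adversary choose the order after seeing the data, but it requires $U$ to remain hidden. Theorem 1.2 also requires a known order. We make no claim against an adversary who sees the rule's coins. The rule of Abdallah and Wajc (2026) has advantages that ours lacks: it uses a single threshold, so it can be implemented as a posted price, and its guarantee holds against the almighty adversary.

### 5.3 What remains open

Corollary 1.4 leaves a gap of less than $0.0009$. We do not know the exact values of the two constants, and we do not expect either of our bounds to be tight. For the expected maximum, Theorem 1.3(c) improves the upper bound, but we have no matching guarantee.

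## 6 Summary

Passing from independence to pairwise independence lowers the optimal ex ante prophet constant, and the optimal single-item selectability, from $1/2$ to $0.443$, correct to three decimal places. Knowing the joint law improves either worst-case constant by less than $0.0009$. The guarantees come from stopping probabilities with pairwise corrections. The hard instances come from the linear equations (8) and a single random truncation.

## A Proof of Lemma 2.2

Let $\alpha$ interpolate linearly between the fourteen points $(t_j,\alpha_j)$ in the table below. It is continuous and increasing, with values in $[0.4425,0.9]$.

We first reduce (4) to the knots. On $[t_j,t_{j+1}]$, write $t=t_j+z$ and $\alpha(t)=\alpha_j+\beta z$, where $\beta>0$. The integral in (4) equals
$$
\int_0^{t_j}K\big(\alpha(u)+\alpha_j+\beta z\big)\,du+z\int_0^1K\big(2\alpha_j+(1+s)\beta z\big)\,ds.
$$
The first term is convex in $z$. The second is $z\ge0$ times a nonnegative, increasing, convex function of $z$, so it is convex too. Thus $\sigma$ is concave between consecutive knots, and it suffices to check $\sigma(t_j)\ge0.4425$ for each $j$.

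Write
$$
K(y)=\frac y2-\frac13+e(y),\qquad e(y):=\frac{(1-y)_+}{6}+\frac{(y-4/3)_+}{2},
$$
and define
$$
I_j:=\sum_{i<j}(t_{i+1}-t_i)\frac{\alpha_i+\alpha_{i+1}}2,\qquad E_j:=\sum_{i<j}(t_{i+1}-t_i)\frac{e(\alpha_i+\alpha_j)+e(\alpha_{i+1}+\alpha_j)}2.
$$
Then $I_j=\int_0^{t_j}\alpha(u)\,du$. The map $u\mapsto e(\alpha(u)+\alpha_j)$ is convex between knots, so the trapezoidal sum $E_j$ bounds its integral over $[0,t_j]$ from above. Consequently,
$$
\sigma(t_j)\ \ge\ S_j:=\alpha_j\Big(1-\frac{t_j}2\Big)-\frac{I_j}2+\frac{t_j}3-E_j.
$$

In the table, $t_j$, $\alpha_j$ and $I_j$ are exact. The displayed $E_j$ is rounded up. The displayed $S_j$ is computed from the unrounded $E_j$ and then rounded down.

| $t_j$ | $\alpha_j$ | $I_j$ | $E_j$ | $S_j$ |
|---|---|---|---|---|
| 0 | 0.4425 | 0 | 0 | 0.442500 |
| 0.1 | 0.4561 | 0.04493 | 0.001577 | 0.442586 |
| 0.2 | 0.4710 | 0.091285 | 0.002420 | 0.442505 |
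| 0.3 | 0.4877 | 0.13922 | 0.002412 | 0.442523 |
| 0.4 | 0.5065 | 0.18893 | 0.001520 | 0.442548 |
| 0.5 | 0.5289 | 0.2407 | 0.000490 | 0.442501 |
| 0.6 | 0.5572 | 0.295005 | 0.000003 | 0.442535 |
| 0.7 | 0.5930 | 0.352515 | 0 | 0.442525 |
| 0.8 | 0.6382 | 0.414075 | 0 | 0.442549 |
| 0.85 | 0.6653 | 0.4466625 | 0 | 0.442549 |
| 0.9 | 0.6994 | 0.48078 | 0.001763 | 0.442517 |
| 0.95 | 0.7505 | 0.5170275 | 0.009657 | 0.442509 |
| 0.975 | 0.7896 | 0.53627875 | 0.019024 | 0.442507 |
| 1 | 0.9000 | 0.55739875 | 0.062033 | 0.442601 |

Every entry in the last column is at least $0.4425$, which proves the lemma. $\square$
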